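\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[margin=27mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\oH}{\overline{H}_0}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\epf}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\large Exact asymptotics of fundamental solutions for Hardy operators on lattice graphs\\[1.5mm]
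and application to Poisson and semilinear problems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\oH$ be the optimal Hardy weight of $\Z^d$, $d\ge3$. We study the fundamental solution of $-\Delta+V$ for every subcritical potential with $-\oH\le V\le A\oH$. We give a necessary and sufficient condition for its asymptotics to be those of the spherically averaged ordinary differential equation, and a two-sided estimate of the discrepancy in all cases. If $V/\oH$ has a limit, however slowly it is approached, we obtain the exact asymptotics from a convergent iteration. The critical coupling is included.

For the operator $-\Delta+\mu H_0$ of Chen, Hua and Xu, the pure power decay and their solvability criterion for the Poisson problem hold if and only if a Dini sum converges. In that case there is a positive solution with the second characteristic exponent, which answers a question of theirs. As an application, we characterize the existence of positive solutions of $-\Delta u+Vu\ge Wu^p$ for power weights $W$ and $0<p\ne1$.
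\end{abstract}

\section{Introduction}

Let $d\ge3$, let $\Delta u(x)=\sum_{y\sim x}(u(y)-u(x))$ be the Laplacian of $\Z^d$, and let $\Phi_d$ be the decaying solution of $-\Delta\Phi_d=\delta_0$. Keller, Pinchover and Pogorzelski \cite{KPP} showed that $\oH=-\Phi_d^{-1/2}\Delta\Phi_d^{1/2}>0$ is an optimal weight in the Hardy inequality
\begin{equation}\label{hardy}
\frac12\sum_x\sum_{y\sim x}(\varphi(x)-\varphi(y))^2\ge\sum_x\oH(x)\varphi(x)^2,\qquad \varphi\in C_c(\Z^d),
\end{equation}
and that
\begin{equation}\label{Hasy}
\oH(x)=\tau_c^2|x|^{-2}+O(|x|^{-3}),\qquad \tau_c:=\frac{2-d}2 .
\end{equation}
We write $\rho(x)=(1+|x|^2)^{1/2}$, $\ell(x)=\log(e+|x|^2)$ and, for $\mu\ge-1$,
$$\nu=|\tau_c|\sqrt{1+\mu},\qquad \tau_\pm=\tau_c\pm\nu .$$
For positive functions, $f\asymp g$ means that $f/g$ lies between two positive constants, and $f\sim g$ means that $f/g\to1$ at infinity.

Chen, Hua and Xu \cite{CHX} studied $\cL_\mu=-\Delta+\mu H_0$, where $0\le H_0\le\oH$, under the hypotheses
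$$(\cH_0)\quad H_0/\oH\to1,\qquad\qquad (\cH_1)\quad 1-H_0/\oH=O(|x|^{-\epsilon_0})\ \text{ for some }\epsilon_0>0 .$$
By their Theorem 1.1, the fundamental solution with a fixed pole is $|x|^{\tau_-+o(1)}$ under $(\cH_0)$ when $\mu>-1$. It is comparable to $\rho^{\tau_-}$ under $(\cH_1)$, where for $\mu=-1$ they also require $H_0<\oH$ at every vertex. In the second situation, their Theorem 1.2 says that $\cL_\mu u=g\ge0$ has a nonnegative solution exactly when $\sum g\rho^{\tau_-}<\infty$. They leave open whether some solution behaves like $|x|^{\tau_+}$.

We replace these bounds by asymptotic formulas and the sufficient condition $(\cH_1)$ by a necessary and sufficient one. We consider $\cL=-\Delta+V$ under the sole assumption
\begin{itemize}
\item[$(\cV)$] $\quad-\oH\le V\le A\oH$ in $\Z^d$ for some $A>0$, and $V\not\equiv-\oH$.
\end{itemize}
This covers every $\cL_\mu$ with $\mu\ge-1$ and $0\le H_0\le\oH$, except $-\Delta-\oH$, which has no positive Green function. By Proposition \ref{pr basic}, $\cL$ has a minimal Green kernel $G$ and, up to a constant factor, exactly one positive solution $h$ of $\cL h=0$ in $\Z^d$. With $\Phi=G(\cdot,0)$,
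\begin{equation}\label{uniform}
G(x,y)\asymp h(x)\Phi(y)+\rho(x-y)^{2-d}\,1_{\{|y|\le2|x|\}}\qquad\text{for all }|x|\le|y| .
\end{equation}
These facts follow from the Harnack inequality by familiar arguments. The real problem is to compute $\Phi$ and $h$ from $V$.

Let $S$ be the unit sphere of $\R^d$ and $|S|$ its area. On the cylinder $\cC=\R\times S$ we use the measure $dt\,d\omega$, where $d\omega$ has total mass one. We write $\av f(t)=\int_Sf(t,\omega)\,d\omega$ and $f^\perp=f-\av f$. A function $w$ on $\cC$, or a function of $t$ alone, is carried to $\R^d$ by
$$w^\sharp(x)=|x|^{\tau_c}\,w(\log|x|,x/|x|),\qquad w^\sharp(0):=1 .$$
With $[x]$ a lattice point nearest to $x$, define the bounded nonnegative function
$$Q(t,\omega)=\tau_c^2\Big(1+\frac V{\oH}\Big)([e^t\omega])\quad(t\ge0),\qquad Q(t,\omega)=1\quad(t<0).$$
Let $\phi_-$ and $\phi_+$ be the nonincreasing and the nondecreasing positive solution of the averaged equation
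$$\phi''=\av Q\phi\quad\text{in }\R,\qquad\text{with}\quad \phi_-\phi_+'-\phi_+\phi_-'=1 .$$
The nonradial part of the potential is measured, on $\cC_k=(k-1,k+1)\times S$, by
$$\kappa_k=\|Q^\perp\|^2_{H^{-1}(\cC_k)},\qquad E(T)=\sum_{0\le k\le T}\phi_+(k)\phi_-(k)\,\kappa_k ,$$
where $H^{-1}$ is the dual of $H^1_0$. Our first main theorem decides when the averaged equation governs the fundamental solution.

\begin{theorem}\label{th 1}
Let $d\ge3$ and let $V$ satisfy $(\cV)$.
\begin{enumerate}[label=(\roman*)]
\item We have $h\Phi\asymp\phi_+^\sharp\phi_-^\sharp$, and there are $c,C>0$ such that
\begin{equation}\label{discr}
c\,E(\log|x|)-C\le\log\frac{\Phi(x)}{\phi_-^\sharp(x)}\le C\,E(\log|x|)+C,\qquad x\ne0 .
\end{equation}
\item The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $E(\infty)<\infty$;
\item $\Phi\asymp\phi_-^\sharp$;
\item $h\asymp\phi_+^\sharp$;
\item $h$ can be normalized so that $h\sim\phi_+^\sharp$ and $G(\cdot,\xi)\sim|S|^{-1}h(\xi)\,\phi_-^\sharp$ for every $\xi\in\Z^d$.
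\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor 1}
Assume $(\cV)$ and $\sum_x(V/\oH-\mu)^2\rho^{-d}<\infty$ for some $\mu>-1$. Set
$$\Lambda(x)=\frac1{2\nu|S|}\sum_{|y|\le|x|}(V-\mu\oH)(y)\,\rho(y)^{2-d}.$$
Then $h$ can be normalized so that
$$h(x)\sim|x|^{\tau_+}e^{\Lambda(x)},\qquad G(x,\xi)\sim\frac{h(\xi)}{2\nu|S|}\,|x|^{\tau_-}e^{-\Lambda(x)} .$$
\end{corollary}

Condition (a) may fail under $(\cH_0)$; see Remark \ref{rm sharp}. The averaged equation must then be corrected. Suppose that $V/\oH\to\mu\ge-1$, fix a large $T_0$, and put
$$q=(Q-\nu^2)1_{\{t>T_0\}},\qquad \varpi(t)=\sup\{|q(s,\omega)|:\ s\ge t,\ \omega\in S\}.$$
With $\cD=(\nu^2-\Delta_S)^{1/2}$, let
$$\cR f(t,\cdot)=\frac12\int_\R\cD^{-1}e^{-|t-s|\cD}f^\perp(s,\cdot)\,ds ,$$
so that $(-\Delta_\cC+\nu^2)\cR f=f^\perp$. Starting from $a_0=0$, define
\begin{equation}\label{scheme}
\phi_n''=\big(\nu^2+\av{q(1+a_n)}\big)\phi_n,\qquad a_{n+1}=-\phi_n^{-1}\,\cR\big[\phi_n\,q\,(1+a_n)\big],
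\end{equation}
where $\phi_n$ is the positive nonincreasing solution with $\phi_n(0)=1$. Note that $\phi_0$ is a multiple of $\phi_-$ for $t>T_0$. The next theorem gives the exact asymptotics with no assumption on the rate of convergence.

\begin{theorem}\label{th 2}
Assume $(\cV)$ and $V/\oH\to\mu\ge-1$. If $T_0$ is large enough, then $a_n$ converges uniformly at a geometric rate, and $\phi_n$ converges locally uniformly to a positive function $\phi_\infty$. Let $N=\infty$, or let $N\ge0$ be an integer such that
\begin{equation}\label{finiteN}
\int_0^\infty\varpi^{N+2}dt<\infty\quad\text{if }\mu>-1,\qquad \int_0^\infty\varpi^{N+\frac32}dt<\infty\quad\text{if }\mu=-1 .
\end{equation}
Then, with $\phi=\phi_N$, the function $h$ can be normalized so that for every $\xi\in\Z^d$
\begin{equation}\label{exact}
G(x,\xi)\sim\frac{h(\xi)}{|S|}\,\phi^\sharp(x),\qquad h(x)\sim\phi^\sharp(x)\int_0^{\log|x|}\frac{dt}{\phi(t)^2}.
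\end{equation}
\end{theorem}

If $V/\oH$ has no limit and $E(\infty)=\infty$, we have no one-dimensional description beyond \eqref{discr}. Exact asymptotics still hold, in terms of a partial differential equation on $\cC$; see Proposition \ref{pr transfer}.

For the operators of \cite{CHX} we find the exact range of the pure power behavior. Put $\ell_\mu=1$ for $\mu>-1$ and $\ell_{-1}=\ell$.

\begin{theorem}\label{th 3}
Let $V=\mu H_0$, where $\mu\ge-1$, $\mu\neq0$, $0\le H_0\le\oH$, and $H_0\not\equiv\oH$ if $\mu=-1$. Each of the estimates $\Phi\asymp\rho^{\tau_-}$ and $h\asymp\rho^{\tau_+}\ell_\mu$ is equivalent to
\begin{equation}\label{dini}
\sum_{x\in\Z^d}(\oH-H_0)(x)\,\rho(x)^{2-d}\,\ell_\mu(x)<\infty .
\end{equation}
If \eqref{dini} holds, then $h$ can be normalized so that
\begin{align*}
h(x)&\sim|x|^{\tau_+},& G(x,\xi)&\sim\frac{h(\xi)}{(\tau_+-\tau_-)|S|}\,|x|^{\tau_-}&&\text{if }\mu>-1,\\
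h(x)&\sim|x|^{\tau_c}\log|x|,& G(x,\xi)&\sim\frac{h(\xi)}{|S|}\,|x|^{\tau_c}&&\text{if }\mu=-1 .
\end{align*}
\end{theorem}

Since $(\cH_1)$ implies \eqref{dini}, this answers the question of \cite{CHX}. Together with \eqref{uniform}, it also gives explicit bounds that are uniform in the pole.

In $\R^d$, positive solutions for radial potentials were analyzed by Murata \cite{Mu}. Pinchover \cite{Pi} proved ratio limit and positive Liouville theorems for Fuchsian operators, and Section 2.1 adapts his method. For asymptotics under power-type perturbations of homogeneous potentials, see \cite{FFT}. The one-dimensional models of Corollary \ref{cor 1} and Theorem \ref{th 2} are the theorems of Hartman and Wintner \cite{HW} and of Harris and Lutz \cite{HL}. The splitting of a solution into a spherical mean and a remainder, which underlies \eqref{scheme}, is used systematically by Kozlov and Maz'ya \cite{KM}. Maz'ya and McOwen \cite{MM} applied it to fundamental solutions of nondivergence equations under a sufficient square-Dini condition. In contrast, Theorem \ref{th 1} assumes no smallness, and its condition is also necessary. Its key step is a weighted estimate in the manner of Agmon \cite{Ag}, in which the loss is absorbed by the Hardy weight of Devyver, Fraas and Pinchover \cite{DFP} for the averaged equation.

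These results determine the admissible sources in the Poisson problem.

\begin{theorem}\label{th 4}
Assume $(\cV)$.
\begin{enumerate}[label=(\roman*)]
\item Let $g\ge0$. If $\sum g\Phi=\infty$, then $\cL u\ge g$ has no nonnegative solution in $\Z^d$. If $\sum g\Phi<\infty$, then the nonnegative solutions of $\cL u=g$ are exactly $\sum_yG(\cdot,y)g(y)+ch$ with $c\ge0$.
\item Call $\Psi>0$ a solvability weight if, for every $g\ge0$, the equation $\cL u=g$ has a nonnegative solution exactly when $\sum g\Psi<\infty$. Then $\phi_-^\sharp$ is a solvability weight if and only if $E(\infty)<\infty$. In the setting of Theorem \ref{th 2}, $\phi_N^\sharp$ is a solvability weight. In the setting of Theorem \ref{th 3}, $\rho^{\tau_-}$ is one if and only if \eqref{dini} holds.
\end{enumerate}
\end{theorem}

Section 2 collects properties of positive solutions on the lattice and on the cylinder. Theorems \ref{th 1}--\ref{th 3} are proved in Section 3, and Theorem \ref{th 4} in Section 4. In Section 5 we treat $\cL u\ge Wu^p$ and show that the endpoint Liouville theorems of \cite{CHX} can fail under $(\cH_0)$.

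\section{Preliminary}

\subsection{Positive solutions on the lattice}

Constants $c,C>0$ may depend on $d$ and $V$. Let $B_r(x)=\{y\in\Z^d:|y-x|\le r\}$. We call $\{y\in\Z^d:R-1\le|y|\le R+1\}$ a shell. We use three known facts about $\Delta$. First,
\begin{equation}\label{free}
\Phi_d(x)=\Gamma(x)+O(|x|^{-d}),\qquad \Gamma(x)=\frac{|x|^{2-d}}{(d-2)|S|}.
\end{equation}
Second, a function that is harmonic in $B_r(x)$ and bounded by $M$ has differences at most $CM/r$ at $x$. For these two, see \cite[Sections 4.3 and 6.3]{LL}. Third, nonnegative solutions of $\partial_tv=\Delta v$ satisfy the scale-invariant parabolic Harnack inequality \cite{De}.

For any functions $f$ and $v$,
\begin{equation}\label{product}
\cL(fv)(x)=v(x)\cL f(x)+\sum_{y\sim x}f(y)\big(v(x)-v(y)\big).
\end{equation}
Take $f=\Phi_d^{1/2}$, for which $\cL f\ge0$. If $\cL u\ge0$ in a finite set, then \eqref{product} shows that a negative minimum of $u/f$ propagates to the boundary. Hence the comparison principle holds on finite sets, as in \cite[Lemma 2.2]{CHX}. Moreover,
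\begin{equation}\label{local}
u\ge0,\quad\cL u(x)\ge0,\quad y\sim x\qquad\Longrightarrow\qquad u(y)\le(2d+V(x))u(x).
\end{equation}

The Dirichlet Green kernels $G_n$ of $\cL$ in $B_n(0)$ are symmetric and increase with $n$. Choose $x_0$ with $(V+\oH)(x_0)>0$. As in \cite[Lemma 3.1]{CHX}, inequality \eqref{hardy} gives $G_n(x_0,x_0)\ge(V+\oH)(x_0)G_n(x_0,x_0)^2$. By \eqref{local} in each variable, $G=\lim G_n$ is finite and positive, and $G(\cdot,\xi)\asymp\Phi$ for each fixed $\xi$. Comparison in $B_n(0)$ gives
\begin{equation}\label{minimal}
u\ge0,\quad \cL u\ge g\ge0\qquad\Longrightarrow\qquad u\ge Gg:=\sum_yG(\cdot,y)g(y).
\end{equation}

\begin{lemma}\label{lm harnack}
Let $2\le r\le|x|/2$, and let $u\ge0$ solve $\cL u=0$ in $B_r(x)$. Then $cu(x)\le u\le Cu(x)$ in $B_{r/2}(x)$, and $|u(y)-u(x)|\le Cu(x)/r$ for $y\sim x$.
\end{lemma}

\pf Let $M=\max_{B_r(x)}|V|\le Cr^{-2}$. Let $v$ solve the heat equation in $B_r(x)$ with initial and lateral data $u$. Since $e^{Mt}u$ is a supersolution and $e^{-Mt}u$ a subsolution, $cu\le v\le Cu$ for $0\le t\le r^2$. The parabolic Harnack inequality for $v$ gives the first claim.

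Next, $\Phi_d*(Vu1_{B_{r/2}(x)})$ is bounded by $Cu(x)$. By \eqref{free}, its differences at $x$ are at most $Cr^{-2}u(x)\sum_{|y|\le r}\rho(y)^{1-d}\le Cu(x)/r$. Its sum with $u$ is harmonic in $B_{r/2}(x)$, and the second claim follows. \epf

In particular, $\Phi(x)\asymp\Phi(y)$ whenever $\rho(x)\asymp\rho(y)$. The same holds far out for every positive solution defined near infinity, with constants independent of the solution.

\begin{lemma}\label{lm ratio}
Let $u,v,u_i,v_i$ be positive solutions of $\cL u=0$ near infinity. Then $u/v$ has a limit in $[0,\infty]$. If $u_1/v_1\to0$ and $u_2/v_2\to0$, then $u_1/u_2$ and $v_1/v_2$ have limits in $(0,\infty)$.
\end{lemma}

\pf Suppose that $\lambda=\liminf u/v<\infty$, and let $\varepsilon>0$. The solution $u-(\lambda-\varepsilon)v$ is positive near infinity and is at most $2\varepsilon v$ along a sequence. It is at most $C\varepsilon v$ on the shells through this sequence by Lemma \ref{lm harnack}, and between them by comparison. Thus $u/v\to\lambda$.

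Now let $u/v\to0$, and let $\tilde v$ be any positive solution near infinity. Choose $C$ with $u\le C\tilde v$ on a fixed shell. Outside it, comparison gives $u\le C\tilde v+\varepsilon v$ for every $\varepsilon>0$, so $u\le C\tilde v$. This shows that $u_1\asymp u_2$. It also shows that $v_1/v_2\to0$ would force $v_1\le Cu_1$, which is false. By symmetry, $v_2/v_1\to0$ is impossible too. \epf

\begin{proposition}\label{pr basic}
Up to a constant factor, $\cL h=0$ has exactly one positive solution in $\Z^d$. As $|x|\to\infty$,
\begin{equation}\label{martin}
\frac{G(x,\xi)}{\Phi(x)}\to\frac{h(\xi)}{h(0)},\qquad \frac{\Phi(x)}{h(x)}\to0 .
\end{equation}
Moreover, $h\Phi\ge c\rho^{2-d}$, and \eqref{uniform} holds.
\end{proposition}

\pf By Lemma \ref{lm ratio}, the first limit in \eqref{martin} exists. It is finite and positive, and it solves $\cL h=0$ as a function of $\xi$. Given two positive solutions, we may label them so that $h_1/h_2\to\lambda<\infty$, and comparison gives $h_1=\lambda h_2$. If $\lim\Phi/h>0$, then comparison gives $\Phi\ge ch$ in $\Z^d$, and $\Phi-ch$ contradicts \eqref{minimal}.

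For bounded $|x|$, estimate \eqref{uniform} follows from $G(x,\cdot)\asymp\Phi$. Let $R=|x|$ be large and $m=G(x,-x)$. For each fixed $\delta>0$, Lemma \ref{lm harnack} gives
\begin{equation}\label{m}
G(x,y)\asymp m\qquad\text{if }R/2\le|y|\le3R,\quad|y-x|\ge\delta R .
\end{equation}
Outside $B_{2R}(0)$, compare $G_n(x,\cdot)$ with $\Phi$ and $G_n(0,\cdot)$ with $G(x,\cdot)$. This gives $G(x,y)\asymp m\Phi(y)/\Phi(x)$ for $|y|\ge2R$. Letting $|y|\to\infty$, we find $m\asymp h(x)\Phi(x)$.

In $B=B_{\delta R}(x)$, the function $G(x,\cdot)$ is the sum of the Dirichlet Green function $G_B(x,\cdot)$ and a solution. The latter is comparable to $m$, by \eqref{m} and comparison with $h$. For $y,y'\in B$ and $\delta\le1/4$,
$$\sum_{z\in B}\rho(y-z)^{2-d}|V(z)|\rho(z-y')^{2-d}\le C\delta^2\rho(y-y')^{2-d}.$$
The free Dirichlet Green function of $B$ with pole $x$ lies between $\Phi_d(x-\cdot)-C(\delta R)^{2-d}$ and $\Phi_d(x-\cdot)$. Hence, for a small fixed $\delta$, the Neumann series in $V$ yields
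$$c\rho(x-y)^{2-d}-C(\delta R)^{2-d}\le G_B(x,y)\le C\rho(x-y)^{2-d}.$$
Thus $G(x,y)\asymp\rho(x-y)^{2-d}+m$ for $|y-x|\le2\delta'R$, with $\delta'\ll\delta$. Estimate \eqref{m} with $\delta'$ now gives $m\ge cR^{2-d}$ and covers the remaining $y$. \epf

\subsection{Positive solutions on the cylinder}

Let $P\ge0$ be bounded on $\R$. The equation $\phi''=P\phi$ has a positive nonincreasing solution $\phi_-$ and a positive nondecreasing solution $\phi_+$. Each is unique up to a factor, and $\phi_-'\to0$ at $+\infty$. Put $z_\pm=\pm\phi_\pm'/\phi_\pm\ge0$. For a second potential $\widehat P$ and $0<c\le1$,
\begin{equation}\label{odecomp}
\widehat P\ge cP\ \text{ on }(t,\infty)\qquad\Longrightarrow\qquad\widehat z_-(t)\ge c\,z_-(t).
\end{equation}
Indeed, normalize both solutions to be $1$ at $t$. Since $(\phi_-^c)''\le\widehat P\phi_-^c$, the difference $\widehat\phi_--\phi_-^c$ is convex where it is positive. It is bounded and vanishes at $t$, so it is nonpositive on $(t,\infty)$. The same statement holds for $z_+$ on $(-\infty,t)$. In particular,
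\begin{equation}\label{zbound}
\inf_{(t,\infty)}P\le z_-(t)^2\le\sup_{(t,\infty)}P .
\end{equation}

\begin{lemma}\label{lm ode}
Assume also that $P=1$ for $t<0$. Normalize $\phi_-\phi_+'-\phi_+\phi_-'=1$ and put $\gamma=\phi_+\phi_-$. Then:
\begin{enumerate}[label=(\alph*)]
\item $\gamma=(z_++z_-)^{-1}=\phi_-^2\int_{-\infty}^t\phi_-^{-2}ds$, $\ |\gamma'|\le1$, and $c\le\gamma\le1+t_+$;
\item $\int_\R(\psi'^2+P\psi^2)\,dt\ge\int_\R(2\gamma)^{-2}\psi^2dt$ for $\psi\in H^1(\R)$;
\item $\int_{k-1}^{k+1}P\,dt\le C/\gamma(k)$;
\item $\int_{-\infty}^t(\phi_-(t)/\phi_-(s))^\beta ds\le C_\beta\gamma(t)$ for each $\beta>1$.
\end{enumerate}
\end{lemma}

\pf The identities in (a) restate the normalization. The bounds hold because $\gamma'=\gamma(z_+-z_-)$, the functions $z_\pm$ are bounded, and $z_+=1$ for $t\le0$. Part (b) follows from the ground state representation, since $u=\sqrt\gamma$ solves $-u''+Pu=(2\gamma)^{-2}u$. Part (c) follows from $P=z_-^2-z_-'$ and (a).

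For (d), choose $L>0$ with $\phi_-(t-L)=2\phi_-(t)$. Then $\gamma(t)\ge L/4$ by (a). By convexity, $\phi_-(t-r)\ge\phi_-(t)r/L$ for $r\ge L$. Hence the integral is at most $L+L/(\beta-1)$. \epf

From now on $\phi_\pm$, $z_\pm$ and $\gamma$ refer to $P=\av Q$. Consider the equation
\begin{equation}\label{cyl}
\Delta_\cC w=Qw ,
\end{equation}
with solutions in $W^{2,p}_{\rm loc}$ for all $p<\infty$. The maximum principle holds because $Q\ge0$. By the Harnack inequality and interior estimates, positive solutions satisfy $|\nabla\log w|\le C$ at distance at least one from the boundary. Therefore Lemma \ref{lm ratio} holds for \eqref{cyl} as $t\to+\infty$, with the same proof.

Solve \eqref{cyl} on $(-n,n)\times S$ with data $0$ at one end and $1$ at the other. The mean $\av w$ is convex and vanishes at one end, so it is monotone. Normalizing at $t=0$ and passing to a subsequential limit, we obtain positive solutions $w_\pm$ on $\cC$ with $\av{w_-}$ nonincreasing and $\av{w_+}$ nondecreasing. We have $\av{w_+}=ce^t$ for $t\le0$, and $\av{w_+}\ge c(1+t)$ by convexity. Thus $w_+/w_-$ tends to $0$ at $-\infty$ and to $\infty$ at $+\infty$.

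For two solutions $a,b$, the Wronskian $[a,b]=\av{a\,\partial_tb-b\,\partial_ta}$ does not depend on $t$. Suppose that $a,b>0$ for $t\ge T$ and that $v=b/a\to\infty$. Let $\lambda_2>\lambda_1>\max v(T,\cdot)$. Testing ${\rm div}(a^2\nabla v)=0$ with $\min\{(v-\lambda_1)_+,\lambda_2-\lambda_1\}$ gives
\begin{equation}\label{flux}
(\lambda_2-\lambda_1)[a,b]=\int_{\{t>T,\ \lambda_1<v<\lambda_2\}}a^2|\nabla v|^2>0 .
\end{equation}
We may therefore normalize $[w_-,w_+]=1$.

\begin{lemma}\label{lm product}
Let $v=w_+/w_-$ and $\lambda(t)=\max v(t,\cdot)$. Then
\begin{equation}\label{resist}
\int_{-\infty}^t\frac{ds}{\av{w_-^2}}\le\lambda(t),\qquad\frac{\av v(t)^2}{\lambda(t)}\le\int_{-\infty}^t\av{w_-^{-2}}\,ds .
\end{equation}
Moreover, $w_+w_-\asymp\gamma$, and there is $c>0$ such that
\begin{equation}\label{power}
\frac{\av{w_-}(t)}{\av{w_-}(s)}\le\Big(\frac{\phi_-(t)}{\phi_-(s)}\Big)^c\qquad\text{for }s\le t .
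\end{equation}
\end{lemma}

\pf By the maximum principle, $v\le\lambda(t)$ on $\{s\le t\}$. Letting $T\to-\infty$ and $\lambda_1\to0$ in \eqref{flux}, we get $\int_{\{s<t\}}w_-^2|\nabla v|^2\le\lambda(t)$. Both inequalities in \eqref{resist} follow by the Cauchy--Schwarz inequality, from $\av{w_-^2\partial_tv}=1$ and from $\av v(t)=\int_{\{s<t\}}\partial_sv$ respectively.

The mean $\av{w_-}$ is the nonincreasing solution for the potential $\widehat P=\av{Qw_-}/\av{w_-}$, and $c\av Q\le\widehat P\le C\av Q$ by the Harnack inequality. Hence \eqref{odecomp} and its counterpart for $z_+$ give \eqref{power} and $\widehat\gamma\asymp\gamma$. Finally, \eqref{resist} gives $w_+w_-\asymp\av{w_-}^2\int_{-\infty}^t\av{w_-}^{-2}ds=\widehat\gamma$. \epf

\section{Asymptotics of fundamental solutions}

\subsection{Passage from the lattice to the cylinder}

\begin{proposition}\label{pr transfer}
Under $(\cV)$, the function $h$ can be normalized so that
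$$h\sim w_+^\sharp,\qquad G(\cdot,\xi)\sim|S|^{-1}h(\xi)\,w_-^\sharp\quad\text{for every }\xi\in\Z^d .$$
\end{proposition}

The proof uses the following extension of lattice solutions.

\begin{lemma}\label{lm lift}
Let $u>0$ solve $\cL u=0$ near infinity. There is a positive function $w$, defined for large $t$, such that $w^\sharp(x)\asymp u([x])$,
\begin{equation}\label{lift}
w^\sharp=u\big(1+O(|x|^{-2}\log|x|)\big)\ \text{ on }\Z^d,\qquad\Delta_\cC w=(Q+f)w,\quad|f|\le Ce^{-t}.
\end{equation}
For each large integer $T$ there is a solution $w_T$ of \eqref{cyl} in $\{t>T\}$ such that
\begin{equation}\label{wT}
|w_T-w|+|\nabla(w_T-w)|\le Ce^{-T/2}w\qquad\text{for }t\ge T+1 .
\end{equation}
\end{lemma}

\pf \textit{Extension.} Fix $\zeta\in C_c^\infty(\{1/16<|x|<16\})$ equal to $1$ on $\{1/8\le|x|\le8\}$. For large $R=2^j$, put $\zeta_R=\zeta(\cdot/R)$, $M_R=u(Re_1)$ and $g_R=-\Delta(\zeta_Ru)$. Then $\zeta_Ru=\Phi_d*g_R$, and $|g_R|\le CM_RR^{-2}$ by Lemma \ref{lm harnack}. Define
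$$U_R(x)=\int_{\R^d}\Gamma(x-y)g_R([y])\,dy,\qquad\text{so that}\quad|\nabla U_R|\le CM_R/R .$$
By \eqref{free}, the mean of $\Gamma$ over the unit cube centered at $y\in\Z^d$ is $\Phi_d(y)+O(\rho(y)^{-d})$. Hence $|U_R-\zeta_Ru|\le CM_RR^{-2}\log R$ on $\Z^d$. For $x\in\R^d$ with $R/6<|x|<6R$, it follows that
$$U_R(x)=u([x])+O(M_R/R),\qquad\Delta_{\R^d}U_R(x)=(Vu)([x]).$$
Thus $U_{2R}-U_R$ is harmonic and $O(M_R/R)$ in $\{R/3<|x|<6R\}$. Its gradient is therefore $O(M_R/R^2)$ in $\{R\le|x|\le2R\}$.

Take a smooth nondecreasing $\chi$ that equals $0$ near $(-\infty,1]$ and $1$ near $[2,\infty)$. Put $\chi_R=\chi(|\cdot|/R)$ and
$$U=U_R+\chi_R(U_{2R}-U_R)\qquad\text{in }\{R\le|x|\le2R\}.$$
These definitions agree near the common spheres, and $\Delta_{\R^d}U=(V([x])+O(|x|^{-3}))U$. Write $U=w^\sharp$. Since $\Delta_{\R^d}w^\sharp=|x|^{-2}(\Delta_\cC w-\tau_c^2w)^\sharp$, formula \eqref{Hasy} gives \eqref{lift}.

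\smallskip\noindent\textit{Removal of $f$.} Let $\mathcal P=-\Delta_\cC+Q+f$. For $T$ large, $\mathcal P(1-e^{-t/2})\ge\frac18e^{-t/2}$ in $\{t>T\}$. Hence $\mathcal P$ satisfies the comparison principle on bounded subdomains, and its minimal Dirichlet Green operator $\cG$ in $\{t>T\}$ satisfies $\cG(e^{-t/2})\le8$. For $I_k=[k,k+1]\times S$ with $k\ge T$, we obtain
$$\cG(|f|w1_{I_k})\le Ce^{-k/2}\sup_{I_k}w\le C'e^{-k/2}w\qquad\text{on }I_k .$$
Since $\mathcal Pw=0$, comparison in $\{T<t<n\}\setminus I_k$, followed by $n\to\infty$, extends the bound $C'e^{-k/2}w$ to all $t>T$. Summing over $k$ gives $\cG(|f|w)\le Ce^{-T/2}w$. So $w_T=\sum_{n\ge0}(\cG f)^nw$ converges, and $|w_T-w|\le Ce^{-T/2}w$. It solves $\mathcal Pw_T=fw_T$, which is \eqref{cyl}. The gradient bound follows from $\Delta_\cC(w_T-w)=Q(w_T-w)-fw$ and interior estimates. \epf

\noindent{\bf Proof of Proposition \ref{pr transfer}. } \textit{Existence of the limits.} Normalize $h(0)=1$ for the moment. Apply Lemma \ref{lm lift} to $\Phi$ and to $h$, obtaining $w,w_T$ and $\widehat w,\widehat w_T$. By \eqref{martin}, $w_T/\widehat w_T\to0$. By Lemma \ref{lm ratio} on the cylinder, $w_T/w_-\to c_T$ and $\widehat w_T/w_+\to\widehat c_T$, with limits in $(0,\infty)$. Letting $T\to\infty$ in \eqref{wT}, we find
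$$w/w_-\to c_*=\lim c_T\in(0,\infty),\qquad\widehat w/w_+\to\widehat c_*=\lim\widehat c_T\in(0,\infty).$$
Hence $\Phi\sim c_*w_-^\sharp$ and $h\sim\widehat c_*w_+^\sharp$. In view of \eqref{martin}, it remains to show that $|S|c_*\widehat c_*=1$.

\smallskip\noindent\textit{The constant.} Apply \eqref{flux} with $a=\varepsilon w_-\pm(w_T-c_Tw_-)$ and $b=\widehat w_T$. Then apply it with $a=w_-$ and $b=\varepsilon w_+\pm(\widehat w_T-\widehat c_Tw_+)$. Letting $\varepsilon\to0$, we get
$$[w_T,\widehat w_T]=c_T[w_-,\widehat w_T]=c_T\widehat c_T .$$
By Lemma \ref{lm product}, $w\widehat w\le Ct$. So \eqref{wT} gives $[w,\widehat w](t)=c_T\widehat c_T+O(Te^{-T/2})$ for $T+1\le t\le T+2$. Therefore $[w,\widehat w](t)\to c_*\widehat c_*$.

On the lattice, $1=h(0)=\sum\Phi\,\cL((1-\chi_R)h)$. By \eqref{product}, this reads
$$1=\sum_x\sum_{i=1}^d\big(\chi_R(x+e_i)-\chi_R(x)\big)\big(\Phi(x)h(x+e_i)-\Phi(x+e_i)h(x)\big).$$
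Let $U=w^\sharp$ and $\widehat U=\widehat w^\sharp$. By \eqref{lift} and the interior $C^{1,1/2}$ estimate,
$$\Phi(x+e_i)-\Phi(x)=\partial_iU(y)+O(R^{-3/2}\Phi(x))\qquad\text{if }[y]=x,\ |x|\asymp R,$$
and likewise for $h$ and $\widehat U$. Since $h\Phi\le CR^{2-d}\log R$ there, we obtain
$$1=\int_{\R^d}\nabla\chi_R\cdot(U\nabla\widehat U-\widehat U\nabla U)\,dy+O(R^{-1/2}\log R).$$
The integral equals $|S|\int_1^2\chi'(r)\,[w,\widehat w](\log(Rr))\,dr$, which tends to $|S|c_*\widehat c_*$. \epf

\begin{lemma}\label{lm radial}
Suppose that $\kappa_k\to0$. Then $w_\pm/\av{w_\pm}\to1$ uniformly as $t\to+\infty$. If in addition $w_-\sim c\phi$ for a positive continuous function $\phi$ of $t\geq0$, then $h$ can be normalized so that \eqref{exact} holds.
\end{lemma}

\pf Let $w=w_\pm$ and $t_n\to+\infty$. Along a subsequence, $w(t_n+\cdot)/\av w(t_n)\to w_*>0$ in $C^1_{\rm loc}(\cC)$, and $Q(t_n+\cdot)\to P$ in the weak-$*$ sense. Then $\Delta_\cC w_*=Pw_*$, and $P$ depends only on $t$ because $\kappa_k\to0$. Let $Z$ be a spherical harmonic with eigenvalue $\lambda>0$. The bounded function $b=\av{w_*Z}/\av{w_*}$ solves
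$$b''+2(\log\av{w_*})'\,b'=\lambda b\quad\text{in }\R,$$
and the drift is bounded. Comparison with $\varepsilon\cosh(\delta t)$, for a small fixed $\delta$ and every $\varepsilon>0$, gives $b=0$. So $w_*$ is radial, which proves the first claim.

The integrals in \eqref{resist} diverge as $t\to+\infty$, since $w_-$ is bounded for $t\geq0$. Hence \eqref{resist} gives $w_+\sim c^{-1}\phi\int_0^t\phi^{-2}ds$. Apply Proposition \ref{pr transfer} and replace $h$ by $ch$. \epf

\subsection{Spherical averaging}

\noindent{\bf Proof of Theorem \ref{th 1}. } Write $w=w_-$ and $\phi=\phi_-$, and set
$$Y=\exp\av{\log w},\qquad\eta=\log(w/Y),\qquad J=\av{|\nabla\eta|^2},\qquad J_k=\int_{k-1}^{k+1}J\,dt .$$
Then $Y\asymp w\asymp\av w$, and $\nabla\eta$ and $Y'/Y$ are bounded. The equation $\Delta_\cC\log w+|\nabla\log w|^2=Q$ splits into
\begin{equation}\label{split}
Y''=(\av Q-J)Y,\qquad \Delta_\cC\eta+2\frac{Y'}Y\partial_t\eta+|\nabla\eta|^2-J=Q^\perp .
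\end{equation}
By Proposition \ref{pr transfer}, \eqref{discr} is equivalent to the same bounds for $\log(Y/\phi)$.

\smallskip\noindent\textit{Lower bound.} The second equation in \eqref{split} gives $\kappa_k\le CJ_k$. Put $\sigma=(\log(Y/\phi))'$, which is bounded. By the first equation, $Y\phi\sigma=Y'\phi-Y\phi'$ has derivative $-JY\phi$. It tends to $0$ along a sequence $t\to+\infty$, because $Y$ and $\phi$ are bounded there and $\phi'\to0$. Hence
$$(Y\phi\sigma)(t)=\int_t^\infty JY\phi\,ds\ge0 .$$
Thus $Y/\phi$ is nondecreasing, and in turn $\sigma(t)\ge\phi(t)^{-2}\int_t^\infty J\phi^2ds$. By Fubini's theorem and Lemma \ref{lm ode}(a),
$$\int_{-2}^{T+1}\sigma\,dt\ge\int_{-1}^{T+1}J(s)\,\phi(s)^2\int_{-2}^s\frac{dt}{\phi(t)^2}\,ds\ge c\int_{-1}^{T+1}\gamma J\,ds\ge c'E(T).$$
This is the lower bound in \eqref{discr}.

\smallskip\noindent\textit{A weighted energy estimate.} We claim that, for some $\delta>0$ and all $j\ge0$,
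\begin{equation}\label{agmon}
\gamma(j)J_j\le C\sum_{k\ge0}e^{-2\delta|j-k|}\gamma(k)\kappa_k .
\end{equation}
Let $Y_*(t)=\inf_{s\le t}Y(s)$. Since $\av w$ is nonincreasing, $Y_*\asymp w$. For $t\le s\le t'$ we have $Y(s)\ge Y(t)\phi(s)/\phi(t)\ge Y_*(t)\phi(t')/\phi(t)$, so $Y_*/\phi$ is nondecreasing. Therefore $-z_-\le(\log Y_*)'\le0$ almost everywhere. As $(\log\sqrt\gamma)'=(z_+-z_-)/2$, the weight
$$F(t)=e^{-\delta|t-j|}\frac{\sqrt{\gamma(t)}}{Y_*(t)}\qquad\text{satisfies}\qquad\frac{|F'|}F\le\frac{z_++z_-}2+\delta=\frac1{2\gamma}+\delta .$$
The function $\psi=Fw^\perp$ has zero spherical means, and $|\psi|+|\nabla\psi|\le Ce^{-\delta|t-j|}\sqrt\gamma$. Testing the equation $(-\Delta_\cC+\av Q)w^\perp=-(Q^\perp w)^\perp$ with $F^2w^\perp$ gives
\begin{equation}\label{energy}
\int_\cC\Big(|\nabla\psi|^2+\av Q\psi^2-\frac{F'^2}{F^2}\psi^2\Big)=-\int_\cC Q^\perp Fw\,\psi .
\end{equation}
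Apply Lemma \ref{lm ode}(b) in $t$ and the Poincar\'e inequality on $S$. They show that the left side is at least $(d-1-C\delta)\|\psi\|_2^2\ge\|\psi\|_2^2$, once $\delta$ is small. The left side is also at least $\|\nabla\psi\|_2^2-C\|\psi\|_2^2$. Hence it is at least $c\|\psi\|_{H^1}^2$.

On $\cC_k$, the function $Fw$ and its gradient are bounded by $Ce^{-\delta|j-k|}\sqrt{\gamma(k)}$. Also, $\kappa_k=0$ for $k<0$. A partition of unity in $t$ therefore bounds the right side of \eqref{energy} by
$$C\sum_{k\ge0}e^{-\delta|j-k|}\sqrt{\gamma(k)\kappa_k}\ \|\psi\|_{H^1(\cC_k)} .$$
By the Cauchy--Schwarz inequality, $\|\psi\|_{H^1}^2$ is bounded by the right side of \eqref{agmon}.

Finally, $\eta=(\log(1+a))^\perp$, where $a=w^\perp/\av w=\psi/(F\av w)$ and $1+a\ge c$. On $\cC_j$, the function $F\av w$ is comparable to $\sqrt{\gamma(j)}$ and has a bounded logarithmic derivative. Thus $J_j\le C\|\nabla a\|^2_{L^2(\cC_j)}\le C\|\psi\|_{H^1}^2/\gamma(j)$, which proves \eqref{agmon}.

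\smallskip\noindent\textit{Upper bound.} By Lemma \ref{lm ode}(c), $\gamma(k)\kappa_k\le\gamma(k)\int_{\cC_k}Q^2\le C$. So, when \eqref{agmon} is summed over $0\le j\le T$, the terms with $k>T$ contribute a bounded amount, and
\begin{equation}\label{gJ}
\int_0^T\gamma J\,dt\le CE(T)+C .
\end{equation}
Let $K=Y\phi\int_{-\infty}^t(Y\phi)^{-1}ds$. By \eqref{power} and Lemma \ref{lm ode}(d) with $\beta=1+c$, we have $K\le C\gamma$. Since $\sigma=(K\sigma)'+KJ$, estimate \eqref{gJ} gives
\begin{equation}\label{T'}
\int_0^{T'}\sigma\,dt\le C\gamma(T')\sigma(T')+CE(T')+C,\qquad T'\ge0 .
\end{equation}
Given $T\ge0$, put $L=\gamma(T)/2$. On $[T-L,T]$ we have $L\le\gamma\le3L$ and $z_-\le1/L$. Therefore
$$\int_{T-L}^T\sigma\,dt=\log\frac{Y(T)}{Y(T-L)}+\int_{T-L}^Tz_-\,dt\le C .$$
If $T\le L$, this already bounds $\int_0^T\sigma\,dt$. Otherwise, choose $T'\in[T-L,T]$ with $\sigma(T')\le C/L$ and use \eqref{T'}. In both cases $\int_0^T\sigma\,dt\le CE(T)+C$, which completes the proof of \eqref{discr}. The estimate for $h\Phi$ follows from Lemma \ref{lm product} and Proposition \ref{pr transfer}.

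\smallskip\noindent\textit{Part (ii).} By (i), conditions (a), (b) and (c) are equivalent, and (d) clearly implies (b). Assume (a). Then the nondecreasing function $Y/\phi_-$ has a finite limit $c>0$. Moreover, $\kappa_k\to0$, because $\gamma$ is bounded below. Lemma \ref{lm radial} gives $w_-\sim Y\sim c\phi_-$, and then \eqref{exact} with $\phi=\phi_-$. This is (d), since $\phi_-\int_0^t\phi_-^{-2}ds\sim\phi_+$. \epf

\noindent{\bf Proof of Corollary \ref{cor 1}. } By hypothesis, $Q-\nu^2\in L^2(\{t>0\})$. Hence $\sum\kappa_k<\infty$ and $b=\av Q-\nu^2\in L^2(0,\infty)$. The Hartman--Wintner theorem \cite{HW} states that, for $\nu>0$ and $b\in L^2(0,\infty)$, the equation $\phi''=(\nu^2+b)\phi$ has solutions with
$$\phi\sim\exp\Big(\pm\nu t\pm\frac1{2\nu}\int_0^tb\,ds\Big),\qquad\frac{\phi'}{\phi}\to\pm\nu .$$
These are the asymptotics of $\phi_\pm$ up to constant factors. Thus $\gamma\to1/(2\nu)$ and $E(\infty)<\infty$. By \eqref{Hasy}, the difference $\frac1{2\nu}\int_0^{\log|x|}b\,ds-\Lambda(x)$ has a finite limit. Now apply Theorem \ref{th 1}(ii). \epf

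\begin{remark}\label{rm sharp}\rm
Let $\mu\ge-1$, $\mu\ne0$ and $0<\beta<2$. Take $H_0=0$ for $|x|<3$ and
$$H_0(x)=\oH(x)\Big(1-\frac{x_1^2}{|x|^2(\log|x|)^\beta}\Big)\qquad\text{for }|x|\ge3 .$$
Then $(\cH_0)$ holds, and $\kappa_k\asymp k^{-2\beta}$ for large $k$. If $\mu>-1$, then $\gamma\asymp1$. If $\mu=-1$, then $\gamma\asymp t^{\beta/2}$ for large $t$, by \eqref{odecomp} and comparison with the Bessel-type equation $\phi''=t^{-\beta}\phi$. So the averaged equation gives the order of $\Phi$ exactly when $\beta>1/2$ in the first case and $\beta>2/3$ in the second. In particular, for $N=0$ neither exponent in \eqref{finiteN} can be increased.
\end{remark}

\subsection{Corrections of all orders}

\noindent{\bf Proof of Theorem \ref{th 2}. } Let $\nu_1=(\nu^2+d-1)^{1/2}$. By subordination, $e^{-r\cD}$ is a contraction on $L^\infty(S)$. Since $e^{-\cD}$ maps $L^2(S)$ to $L^\infty(S)$, the norm of $e^{-r\cD}$ on bounded functions of mean zero is at most $Ce^{-\nu_1r}$. The same bound holds for $\cD^{-1}e^{-r\cD}=\int_r^\infty e^{-s\cD}ds$.

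Put $\delta=(\nu_1-\nu)/3$ and $\varepsilon=\sup\varpi$. Choose $T_0$ so large that $\varepsilon\le1$ and $(\nu^2+2\varepsilon)^{1/2}\le\nu_1-2\delta$, and also $\varepsilon\le\nu^2/4$ if $\nu>0$. The constants $C$ below depend only on $d$ and $\nu$. Let
$$X=\{a\in L^\infty(\cC):\ \av a=0,\ \|a\|_\infty\le1/2\}.$$
For $a\in X$, the potential $P=\nu^2+\av{q(1+a)}=\av{(\nu^2+q)(1+a)}$ is nonnegative. Let $\phi$ be its nonincreasing solution with $\phi(0)=1$, let $z=-\phi'/\phi$, and put $\cT a=-\phi^{-1}\cR[\phi q(1+a)]$. By \eqref{zbound}, $0\le z\le\nu_1-2\delta$.

\smallskip\noindent\textit{Contraction.} Let $a,\tilde a\in X$ and $\vartheta(t)=\|a-\tilde a\|_{L^\infty(\{s>t\})}$. Put $\iota=1$ if $\nu>0$ and $\iota=1/2$ if $\nu=0$. We claim that
\begin{equation}\label{zdiff}
|z-\tilde z|\le C\varpi^\iota\vartheta .
\end{equation}
Indeed, $(\phi\tilde\phi(z-\tilde z))(t)=\int_t^\infty(P-\tilde P)\phi\tilde\phi\,ds$. If $\nu>0$, then $z,\tilde z\ge\nu/2$ and $|P-\tilde P|\le\varpi\vartheta$, which gives \eqref{zdiff}. If $\nu=0$, then $q\ge0$ and $|P-\tilde P|\le2\vartheta P$. Since $\int_t^\infty P\phi\tilde\phi\,ds\le-\phi'(t)\tilde\phi(t)$, we get $|z-\tilde z|\le2\vartheta z$, and $z\le(2\varpi)^{1/2}$ by \eqref{zbound}.

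As $\phi(s)/\phi(t)=\exp(-\int_t^sz)$, it follows that
$$\frac{\phi(s)}{\phi(t)}\le e^{(\nu_1-2\delta)|t-s|},\qquad\Big|\frac{\phi(s)}{\phi(t)}-\frac{\tilde\phi(s)}{\tilde\phi(t)}\Big|\le Ce^{(\nu_1-\delta)|t-s|}\,\vartheta(\min\{s,t\}).$$
For bounded nonincreasing $f\ge0$, let $\cA f(t)=\int_0^\infty e^{-\delta r}f(t-r)\,dr$. Then $\cA f$ is nonincreasing, $f\le\delta\cA f$, and $\varpi^\beta\cA f\le\cA(\varpi^\beta f)$ for $\beta>0$. The preceding bounds give
\begin{equation}\label{contract}
|\cT a|\le C\cA\varpi,\qquad|\cT a-\cT\tilde a|\le C\cA(\varpi\vartheta).
\end{equation}
Increase $T_0$ so that $C\varepsilon/\delta\le1/2$. Then $\cT$ is a contraction of $X$, and $a_n=\cT^n0$ converges geometrically to its fixed point $a_\infty$. By \eqref{zdiff}, $\phi_n$ converges locally uniformly to the corresponding solution $\phi_\infty$.

\smallskip\noindent\textit{The case $N=\infty$.} Put $w=\phi_\infty(1+a_\infty)>0$. Then
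$$(-\partial_t^2+\nu^2)\av w=-\av{qw},\qquad(-\Delta_\cC+\nu^2)w^\perp=-(qw)^\perp ,$$
so $w$ solves \eqref{cyl} for $t>T_0$. It is bounded there, so $w/w_+\to0$, and Lemma \ref{lm ratio} on the cylinder gives $w_-\sim cw$. By \eqref{contract}, $a_\infty\to0$ as $t\to+\infty$. Hence $w_-\sim c\phi_\infty$. Since $\kappa_k\to0$, Lemma \ref{lm radial} yields \eqref{exact}.

\smallskip\noindent\textit{Finite $N$.} Let $\vartheta_n(t)=\|a_n-a_\infty\|_{L^\infty(\{s>t\})}$. By \eqref{contract} and induction, $\vartheta_n\le C^{n+1}\cA^{n+1}(\varpi^{n+1})$. Then \eqref{zdiff} gives
$$\big|(\log(\phi_N/\phi_\infty))'\big|\le C^{N+2}\cA^{N+1}(\varpi^{N+1+\iota}).$$
The operator $\cA$ preserves the class of bounded functions that are integrable on $(0,\infty)$. Under \eqref{finiteN}, the ratio $\phi_N/\phi_\infty$ therefore has a positive finite limit, and Lemma \ref{lm radial} applies again. \epf

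\subsection{Pure power behavior}

\noindent{\bf Proof of Theorem \ref{th 3}. } For $t\ge0$, the function $b=Q-\nu^2=-\mu\tau_c^2(1-H_0/\oH)([e^t\omega])$ has one sign. Condition \eqref{dini} says that $\int_0^\infty\av{|b|}\,dt<\infty$ if $\nu>0$, and that $\int_0^\infty t\av Q\,dt<\infty$ if $\nu=0$.

\smallskip\noindent\textit{Sufficiency.} If $\nu>0$, then Corollary \ref{cor 1} applies and $\Lambda$ has a finite limit. Let $\nu=0$. Then $z_-(t)\le\int_t^\infty\av Q\,ds$ is integrable at $+\infty$, so $\phi_-\to c>0$ and $\phi_+\sim t/c$. Also, $\gamma(k)\kappa_k\le C(1+k)\int_{k-1}^{k+1}\av Q\,dt$ is summable. Theorem \ref{th 1}(ii) now gives the stated asymptotics, and they imply both estimates.

\smallskip\noindent\textit{Necessity.} Let $\nu>0$. By Proposition \ref{pr transfer}, either estimate means that $w_\pm\asymp e^{\pm\nu t}$ for $t\ge0$, with the corresponding sign. Then $v=e^{\mp\nu t}\av{w_\pm}$ and $v'$ are bounded, and
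$$(v'\pm2\nu v)'=e^{\mp\nu t}\av{bw_\pm}.$$
The right side has one sign and has absolute value at least $c\av{|b|}$. Hence $\av{|b|}$ is integrable.

Let $\nu=0$. If $w_-\asymp1$ for $t\ge0$, then
$$c\int_0^\infty t\av Q\,dt\le\int_0^\infty t\av{w_-}''dt\le\av{w_-}(0).$$
If $w_+\asymp1+t$ for $t\ge0$, then the convex function $\av{w_+}$ has a bounded derivative, and $c\int_0^\infty t\av Q\,dt\le\int_0^\infty\av{w_+}''dt<\infty$. \epf

\section{Poisson problem in $\Z^d$}

\noindent{\bf Proof of Theorem \ref{th 4}. } (i) If $u\ge0$ and $\cL u\ge g$, then $\sum g\Phi=Gg(0)\le u(0)$ by \eqref{minimal}. Conversely, let $\sum g\Phi<\infty$. Since $G(x,\cdot)\asymp\Phi$ for each $x$, the potential $Gg$ is finite, and $\cL Gg=g$. For any nonnegative solution $u$, the difference $u-Gg$ is nonnegative by \eqref{minimal} and solves the homogeneous equation. By \eqref{local} and Proposition \ref{pr basic}, it equals $ch$ with $c\ge0$.

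(ii) We claim that $\Psi$ is a solvability weight if and only if $\Psi\asymp\Phi$. Sufficiency follows from (i). If $\Phi/\Psi$ is unbounded, choose distinct points $x_n$ with $\Phi(x_n)\ge2^n\Psi(x_n)$, and let $g=\sum_n\delta_{x_n}/\Phi(x_n)$. Then $\sum g\Psi<\infty$ and $\sum g\Phi=\infty$. If $\Psi/\Phi$ is unbounded, exchange the two functions. This proves the claim, and the assertions follow from Theorems \ref{th 1}--\ref{th 3}. \epf

\section{Application to semilinear Hardy inequalities}

In this section we consider
\begin{equation}\label{semi}
\cL u\ge Wu^p,\qquad u>0\qquad\text{in }\Z^d,
\end{equation}
where $0<p\ne1$ and $W\asymp\rho^\theta$ for some $\theta\in\R$. Put $\alpha_p=(2+\theta)/(1-p)$. For $\cL_\mu$ under $(\cH_1)$, with $H_0<\oH$ if $\mu=-1$, it is shown in \cite[Section 5]{CHX} that \eqref{semi} is solvable exactly when $\alpha_p<\tau_+$ if $p<1$, and exactly when $\alpha_p>\tau_-$ if $p>1$. The following criterion holds in the whole class $(\cV)$, and the results of Section 3 make it computable.

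\begin{theorem}\label{th 5}
Assume $(\cV)$. If $0<p<1$, then \eqref{semi} has a solution if and only if $\sum Wh^p\Phi<\infty$. If $p>1$, then it has a solution if and only if $\sum W\Phi^ph<\infty$.
\end{theorem}

The concave transformation in the proof is taken from \cite{CHX} for $p<1$ and from Brezis and Cabr\'e \cite{BC} for $p>1$. For $p>1$, the test $G(W\Phi^p)\le C\Phi$ was established for Laplacians on general weighted graphs by Gu, Hao, Huang and Sun \cite{GHHS}.

\medskip
\pf Let $\psi=h$ if $p<1$ and $\psi=\Phi$ if $p>1$, and put $f=W\psi^p$.

\smallskip\noindent\textit{Necessity.} Let $u$ solve \eqref{semi}. Put $v=u/\psi$ and $F(s)=s^{1-p}/(1-p)$. By \eqref{product} and the concavity of $F$,
$$\cL(\psi F(v))\ge F'(v)\,\cL u\ge f\qquad\text{wherever }\cL\psi=0 .$$
If $p<1$, then Theorem \ref{th 4} gives $\sum f\Phi<\infty$. If $p>1$, then $u\ge c\Phi$ by \eqref{minimal}, so $F(v)$ is bounded. For large $C$, the function $\Phi(F(v)+C)$ is nonnegative, and its image under $\cL$ is at least $f$, also at the origin. Hence $Gf\le C'\Phi$. Fatou's lemma and \eqref{martin} give $\sum fh<\infty$.

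\smallskip\noindent\textit{Sufficiency.} By \eqref{martin}, comparison and Lemma \ref{lm harnack}, we have $\Phi(y)/h(y)\le C\Phi(x)/h(x)$ for $|y|\ge|x|$. So \eqref{uniform} gives, for all $x$ and $y$,
$$G(x,y)\le C\min\{h(x)\Phi(y),\,h(y)\Phi(x)\}+C\rho(x-y)^{2-d}1_{\{|x|/2\le|y|\le2|x|\}} .$$
Each of $f$, $h$ and $\Phi$ varies by a bounded factor on dyadic annuli. Hence the last term contributes at most $C\rho^2f\le Ch\Phi\rho^df$ to $Gf$, and
$$Gf\le C\min\Big\{h\sum f\Phi,\ \Phi\sum fh\Big\}\le C'\psi .$$
Then $u=\lambda Gf$ satisfies $\cL u=\lambda W\psi^p\ge\lambda^{1-p}(C')^{-p}Wu^p$. It solves \eqref{semi} as soon as $\lambda^{1-p}\ge(C')^p$. \epf

\begin{corollary}
Let $\mu>-1$, $b>0$ and $0\le H_0\le\oH$, with $H_0=\oH(1-b/\log|x|)$ for large $|x|$. Put $s=\mu b\tau_c^2/(2\nu)$. Suppose that $p<1$ and $\alpha_p=\tau_+$, or that $p>1$ and $\alpha_p=\tau_-$. Then $\cL_\mu u\ge Wu^p$ has a positive solution if and only if $s|p-1|<-1$.
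\end{corollary}

\pf Corollary \ref{cor 1} gives $\Phi\asymp\rho^{\tau_-}\ell^s$ and $h\asymp\rho^{\tau_+}\ell^{-s}$. In both cases, the series in Theorem \ref{th 5} is comparable to $\sum\rho^{-d}\ell^{s|p-1|}$. \epf

Thus, for every $\mu\in(-1,0)$, both endpoint cases of the Liouville theorem \cite[Theorem 5.1]{CHX} become false if $(\cH_1)$ is weakened to $(\cH_0)$.

\begin{thebibliography}{99}\small

\bibitem{Ag} S. Agmon, {\it Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press, 1982.

\bibitem{BC} H. Brezis and X. Cabr\'e, Some simple nonlinear PDE's without solutions, {\it Boll. Unione Mat. Ital. (8)} 1-B (1998), 223--262.

\bibitem{CHX} H. Chen, B. Hua and W. Xu, Poisson problem for the Hardy operator on lattice graphs and application to semilinear equations, arXiv:2609.13933 (2026).

\bibitem{De} T. Delmotte, Parabolic Harnack inequality and estimates of Markov chains on graphs, {\it Rev. Mat. Iberoamericana} 15 (1999), 181--232.

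\bibitem{DFP} B. Devyver, M. Fraas and Y. Pinchover, Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon, {\it J. Funct. Anal.} 266 (2014), 4422--4489.

\bibitem{FFT} V. Felli, A. Ferrero and S. Terracini, Asymptotic behavior of solutions to Schr\"odinger equations near an isolated singularity of the electromagnetic potential, {\it J. Eur. Math. Soc.} 13 (2011), 119--174.

\bibitem{GHHS} Q. Gu, L. Hao, X. Huang and Y. Sun, Flow decomposition, Green testing, and Lane--Emden inequalities on weighted graphs, arXiv:2604.24932 (2026).

\bibitem{HL} W. A. Harris, Jr. and D. A. Lutz, A unified theory of asymptotic integration, {\it J. Math. Anal. Appl.} 57 (1977), 571--586.

\bibitem{HW} P. Hartman and A. Wintner, Asymptotic integrations of linear differential equations, {\it Amer. J. Math.} 77 (1955), 45--86.

\bibitem{KPP} M. Keller, Y. Pinchover and F. Pogorzelski, Optimal Hardy inequalities for Schr\"odinger operators on graphs, {\it Comm. Math. Phys.} 358 (2018), 767--790.

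\bibitem{KM} V. Kozlov and V. Maz'ya, {\it Differential Equations with Operator Coefficients}, Springer, 1999.

\bibitem{LL} G. F. Lawler and V. Limic, {\it Random Walk: A Modern Introduction}, Cambridge University Press, 2010.

\bibitem{MM} V. Maz'ya and R. McOwen, On the fundamental solution of an elliptic equation in nondivergence form, {\it Amer. Math. Soc. Transl. Ser. 2} 229 (2010), 145--172.

\bibitem{Mu} M. Murata, Structure of positive solutions to $(-\Delta+V)u=0$ in $\R^n$, {\it Duke Math. J.} 53 (1986), 869--943.

\bibitem{Pi} Y. Pinchover, On positive Liouville theorems and asymptotic behavior of solutions of Fuchsian type elliptic operators, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 11 (1994), 313--341.

\end{thebibliography}

\end{document}
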